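# Coding versus Power Control on Energy-Harvesting Channels with Arbitrary Arrivals: Sharp Square-Root Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that coding over the Gaussian energy-harvesting (EH) channel reduces to online power control, and we find the worst-case order of the error in this reduction. With an unlimited battery and an arbitrary arrival law of bounded mean, the maximal number of nats sent in $n$ slots is within $O(\sqrt n)$ of the optimal outage throughput, up to an arbitrarily small change in the error probability. This gives the $\varepsilon$-capacity of every such process, and the exact second-order term for slowly varying, heavy-tailed and long-range dependent arrivals. With a battery of size $B$ and stationary ergodic arrivals of peak $A$, the capacity is within $O(\sqrt{A/B})$ of the optimal online throughput, uniformly in the signal-to-noise ratio. A matching converse shows that the worst-case gap is $\Theta(B^{-1/2})$. If the destination sees the arrivals, or the source knows them in advance, the worst-case gap is $B^{-2/3}$ up to a logarithmic factor.

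## I. Introduction

In slot $k$, an EH source collects $E_k\ge0$ units of energy and sends a real symbol $X_k$. The destination observes $Y_k=X_k+Z_k$, where the $Z_k$ are independent standard normal variables. The source learns the arrivals causally, and the destination never sees them. With an unlimited battery, the only constraint is

$$\sum_{\ell\le k}X_\ell^2\le\sum_{\ell\le k}E_\ell\qquad\text{for all }k.\tag{1}$$

For i.i.d. arrivals of mean $P$, the capacity is $\mathrm C(P)=\frac12\log(1+P)$ [2]. Fong, Tan and Yang [1] showed that save-and-transmit approaches it within $O(\sqrt{n^{-1}\log n})$ at blocklength $n$.

Actual harvesters are not i.i.d., and actual batteries are finite. Systems are therefore designed with a simpler model, *power control*, in which spending energy $p$ in a slot is assumed to deliver $\mathrm C(p)$ nats [7]–[9]. That model ignores two difficulties. A codeword does not spend energy evenly, and the destination does not know which powers were chosen. We ask: *for general arrivals and batteries, how far can the information-theoretic limit be from the value of the power control problem?*

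### A. Main Contribution

1. **Finite blocklength.** Theorem 1 gives achievability and converse bounds that match within $O(\sqrt n)$ nats and need no independence, stationarity or second moment. The $\varepsilon$-capacity of general arrivals follows. So does the exact second-order term for a broad class of arrivals whose fluctuations exceed $\sqrt n$.

2. **Finite battery.** Theorem 2 determines the capacity for stationary ergodic arrivals up to an error that vanishes as the battery grows, uniformly over the arrival process. It also shows that the order $B^{-1/2}$ of this error cannot be improved.

3. **Side information.** Theorem 3 finds the exponent in the other three information patterns. For arrivals with a fixed peak, the worst-case gaps between throughput and capacity are as follows, where a tilde hides a factor of at most $\log B$.

| | Destination does not see arrivals | Destination sees arrivals |
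|---|---|---|
| Causal source | $\Theta(B^{-1/2})$ | $\tilde\Theta(B^{-2/3})$ |
| Noncausal source | $\tilde\Theta(B^{-2/3})$ | $\tilde\Theta(B^{-2/3})$ |

The main tool is a pathwise inequality, Lemma 3. Smoothing a power sequence raises its throughput by concavity, and the lemma shows that this gain pays for describing the sequence to the destination. It drives both halves of Theorem 1.

### B. Related Work

The infinite-battery capacity was extended to stationary ergodic arrivals in [3]. For i.i.d. arrivals, the backoff of [1] was improved to order $n^{-1/2}$, with converses of the same order, in [4]–[6]. Block i.i.d. arrivals were studied in [5], [6], whose second-order bounds do not match. Section II-C compares our results with [5].

The closest work on finite batteries is by Shaviv, Nguyen and Özgür [11], building on [10]. For i.i.d. arrivals, they prove that capacity is within $1.05$ bits of the optimal throughput when the destination sees the arrivals. Otherwise their bound also loses the entropy rate of the power policy, and they approximate capacity within $3.85$ bits. Block i.i.d. arrivals are treated similarly in [12]. These gaps do not vanish with the battery size. Large-battery limits for constant arrivals appear in [15].

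We borrow several ideas. Scaling a codeword by the allocated power and paying for the description of that power comes from [11]. Our smoothing rule is a blockwise fixed-fraction policy [10], [13]. Steering power by the battery level appears in [14], and the structure of offline optima is from [7], [8]. We also use Shannon's threshold bound [17], his converse for causal state information [18], the Verdú–Han argument [19], and mixtures of output laws as in [20]. The exponent $2/3$ reflects the scaling of Brownian motion above a curved barrier [21].

### C. Paper Outline

Section II states Theorem 1, and Section III proves it. Section IV treats finite batteries, and Section V concludes. Four supporting proofs are in the appendices.

### D. Notation

Logarithms are natural, and $\mathrm C'(p)=1/(2(1+p))$. The Gaussian density is $\mathcal N(\cdot\,;\text{mean},\text{variance})$. The letters $K$ and $c$ denote positive constants that may change from line to line. They are absolute unless stated otherwise.

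## II. The AWGN EH Channel with Arbitrary Arrivals

### A. Model

Let $E^n$ be any random vector in $[0,\infty)^n$, independent of the message and the noise. Put $\bar E=\frac1n\sum_kE_k$. A nonnegative sequence $p^n$ is *feasible* if

$$\sum_{\ell\le k}p_\ell\le\sum_{\ell\le k}E_\ell\qquad\text{for all }k.\tag{2}$$

**Definition 1.** An $(n,M,\varepsilon)$-code has a uniform message $W\in\{1,\dots,M\}$, encoders $X_k=f_k(W,E^k)$ for which $(X_k^2)$ is feasible, and a decoder $\hat W=\varphi(Y^n)$ with $\Pr\{\hat W\ne W\}\le\varepsilon$. The largest such $M$ is $M^*_{n,\varepsilon}$.

**Definition 2.** A *policy* is a feasible sequence $p_k=p_k(E^k)$. Its *throughput* is $\sum_k\mathrm C(p_k)$. The *outage throughput* is

$$T_{n,\varepsilon}=\sup\Big\{r:\ \Pr\Big\{\sum_k\mathrm C(p_k)<r\Big\}\le\varepsilon\text{ for some policy}\Big\}.$$

### B. Main Result

**Theorem 1.** *Let $n\ge10^4$, $\mathbb E[\bar E]\le P$ and $0<\delta<\min\{\varepsilon,1-\varepsilon\}$. Then*

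$$T_{n,\varepsilon-\delta}-K\sqrt n\log\frac{\mathrm e+P}{\delta}\ \le\ \log M^*_{n,\varepsilon}\ \le\ T_{n,\varepsilon+\delta}+K\sqrt n\log\frac{\mathrm e+P}{\delta}.$$

**Remark 1.** The order $\sqrt n$ is optimal. For $E_k\equiv P$ we have $T_{n,\varepsilon}=n\mathrm C(P)$, while $\log M^*_{n,\varepsilon}\le n\mathrm C(P)-\Omega(\sqrt n)$ for $\varepsilon<1/2$ [16].

**Remark 2.** Consider any sequence of arrival laws with $\mathbb E[\bar E]$ bounded. Let $\pi_n(R)$ be the infimum over policies of $\Pr\{\sum_k\mathrm C(p_k)<nR\}$. Taking $\delta=1/n$ shows that the $\varepsilon$-capacity, defined as in [1], is

$$C_\varepsilon=\sup\{R:\limsup_n\pi_n(R)\le\varepsilon\}.$$

**Corollary 1.** *Let $\mathbb E[E_k]=P>0$, $S_k=\sum_{\ell\le k}(E_\ell-P)$ and $\sqrt n\ll a_n\ll n$. Suppose that $S_{\lfloor nt\rfloor}/a_n$ converges in law, in the Skorokhod $J_1$ topology on $[0,1]$, to a process $\Xi$ that is almost surely continuous at $1$. Suppose that the distribution function $F$ of $\Xi(1)$ is continuous, and strictly increasing at $F^{-1}(\varepsilon)$. Then*

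$$\log M^*_{n,\varepsilon}=n\mathrm C(P)+\frac{a_n}{2(1+P)}F^{-1}(\varepsilon)+o(a_n).$$

The proof is in Appendix B.

### C. Examples

*Heavy tails and long memory.* For i.i.d. arrivals with $\Pr\{E_1>x\}\sim x^{-\alpha}$ and $1<\alpha<2$, Corollary 1 applies with $a_n=n^{1/\alpha}$ and a stable law $F$. For arrivals with a fractional Brownian limit of index $H>1/2$, it applies with $a_n=n^H$.

*Block arrivals.* Suppose the arrivals are constant on blocks of length $L$, and i.i.d. across blocks with variance $\sigma^2\in(0,\infty)$. If $1\ll L\ll n$, Donsker's theorem gives the exact second-order term

$$\frac{\sigma\sqrt{nL}}{2(1+P)}\,\Phi^{-1}(\varepsilon).$$

This settles the question studied in [5] for growing $L$. For $\varepsilon<1/2$ it exceeds the upper bound stated in Theorem 1 of the arXiv version of [5]. That bound cannot hold as stated, since it predicts a backoff of order $\sqrt{nL}$ even for constant arrivals.

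*Two long blocks.* Let $L=n/2$, and let the two levels $E^{(1)},E^{(2)}$ have a positive density on $(0,\infty)$. To reach rate $R$, use power $\min\{E^{(1)},\mathrm e^{2R}-1\}$ in the first block and spread all remaining energy over the second. This succeeds whenever $\mathrm C(E^{(1)})+\mathrm C(E^{(2)})\ge2R$, and also on a further event of positive probability. Hence $C_\varepsilon$ exceeds the expression in Theorem 2 of the same version, which carries no energy between blocks.

## III. Save-and-Track Strategy

### A. Prerequisites

For $x\in\mathbb R^n$ and $q\in[0,\infty)^n$, define

$$\imath_q(x;y)=\sum_k\log\frac{\mathcal N(y_k;x_k,1)}{\mathcal N(y_k;0,1+q_k)},\qquad G(x,q)=\sum_k\big[\mathrm C(q_k)+\mathrm C'(q_k)(x_k^2-q_k)\big].$$

Call $(x,q)$ *regular* if $\sum_kx_k^2/(1+q_k)^2\le3n$.

**Lemma 1.** *Let $(x,q)$ be regular, $\tau>0$ and $\nu=\imath_q(x;x+Z^n)-G(x,q)$. Each of $\nu$ and $-\nu$ exceeds $2\sqrt n(1+\tau)$ with probability at most $\mathrm e^{-\tau}$.*

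*Proof.* Expanding the squares gives $\nu=\sum_k[2x_kZ_k-q_k(Z_k^2-1)]/(2(1+q_k))$. Gaussian integration gives

$$\mathbb E\,\mathrm e^{uZ+v(Z^2-1)}\le\mathrm e^{u^2+2v^2}\qquad(|v|\le1/4).\tag{3}$$

Hence $\mathbb E\,\mathrm e^{\pm\nu/(2\sqrt n)}\le\mathrm e$, and Markov's inequality applies. ∎

The next lemma lets the source choose among many *schedules* without telling the destination.

**Lemma 2.** *Let each schedule $s$ in a countable set have a profile $q^s\in[0,\infty)^n$ and a weight $\mu(s)>0$, with $\sum_s\mu(s)\le1$. Let $(x^s)_s$ be a random family, independent of $E^n$, such that the law of $x^s$ is at most $\Gamma(s)$ times $\prod_k\mathcal N(0,q_k^s)$. Suppose that a rule selects $s^*$ from the family and $E^n$ so that $x^{s^*}$ is causal and feasible, and $(x^{s^*},q^{s^*})$ is regular. If*

$$\Pr\Big\{G(x^{s^*},q^{s^*})-\log\frac{\Gamma(s^*)}{\mu(s^*)}<r\Big\}\le\varepsilon,$$

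*then for every $\tau>0$ there is an $(n,M,\varepsilon+2\mathrm e^{-\tau})$-code with $\log M\ge r-3\sqrt n(1+\tau)$.*

*Proof.* Give each message an independent copy of the family. The decoder looks for a unique $w$ whose score

$$\sum_s\frac{\mu(s)}{\Gamma(s)}\exp\imath_{q^s}(x^s(w);Y^n)$$

is at least $M\mathrm e^\tau$. Given $Y^n$, the score of a wrong message has mean at most $1$. So some wrong message passes with probability at most $\mathrm e^{-\tau}$. For the true message, keep only the term $s^*$ and apply Lemma 1. We may therefore take $M=\max\{1,\lfloor\mathrm e^{r-2\sqrt n(1+\tau)-\tau}\rfloor\}$. Every realization of the codebook is feasible, so one of them gives the required code. ∎

Now fix integer block lengths $L_1\ge\dots\ge L_J=L_{J+1}\ge64$ with $L_j-L_{j+1}\le1$. Put $h=1/(2\sqrt{L_1})$. For $a\ge0$, let $\hat a$ be the largest number in $[0,a]$ with $\mathrm C(\hat a)\in h\mathbb Z$. Then

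$$0\le\mathrm C(a)-\mathrm C(\hat a)\le h,\qquad 0\le a-\hat a\le(1+a)/\sqrt{L_1}.\tag{4}$$

For a sequence $q_1,\dots,q_J$ on this grid, put $i_j=\mathrm C(q_j)/h$, $i_0=0$ and

$$\mu(q)=\prod_{j=1}^J\frac1{3(1+|i_j-i_{j-1}|)^2}.$$

These weights sum to at most $1$.

**Lemma 3.** *Let $g_1,\dots,g_J\ge0$. Define $z_1=0$ and*

$$t_j=\frac{z_j}{2L_j},\qquad z_{j+1}=z_j+L_j(g_j-e_j),\tag{5}$$

*where the $e_j$ are any numbers satisfying $0\le e_j\le2t_j$ and $|e_j-t_j|\le4(1+t_j)/\sqrt{L_j}$. Then*

$$0\le z_{j+1}\le\tfrac34z_j+L_j(g_j+\tfrac12),\tag{6}$$

$$\sum_jL_j\mathrm C(e_j)\ \ge\ \sum_jL_j\mathrm C(g_j)+\max\Big\{\log\frac1{\mu(\hat t)},\log\frac1{\mu(\hat g)}\Big\}-\Lambda,\tag{7}$$

*where*

$$\Lambda=KJ+2\sum_j\log\frac{L_1}{L_j}+2L_{J+1}\mathrm C(t_{J+1})+2\sum_j(L_j-L_{j+1})\mathrm C(t_{j+1}).$$

Here $g_j$ is the power supplied in block $j$, $z_j$ is the energy saved, and $e_j$ is the power spent. The proof is in Appendix A.

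### B. Proof of Theorem 1

**Choice of Blocks.** Let $m$ be the largest integer with $64+65+\dots+m\le n-64$. Then $127\le m\le2\sqrt n$, and the remainder lies in $[64,m+64]$. The remainder is thus a sum of at most two integers in $[64,m]$. Sort all these lengths in decreasing order. They partition the $n$ slots into $J\le m$ blocks, with $L_1=m$, $L_J=64$, $n\le mJ$ and

$$\sum_j\log(m/L_j)\le\log(m^m/m!)+2\log m\le3m.$$

Suppose that $\sum_jL_jg_j\le n\bar E$. Summing (6) gives $\sum_jz_{j+1}\le4n(\bar E+\frac12)$. Also $\mathrm C(t_{j+1})\le\mathrm C(z_{j+1}/(2m))+\frac12\log(m/L_{j+1})$. Jensen's inequality then gives $\sum_j\mathrm C(t_{j+1})\le J\,\mathrm C(2\bar E+1)+2m$. Therefore

$$\Lambda+J\le K\sqrt n\log(\mathrm e+\bar E).\tag{8}$$

By Markov's inequality, $\bar E\le3P/\delta$ outside an event of probability at most $\delta/3$. Set $\tau=\log(3/\delta)$.

**Random Codebook Construction.** For each message and each block $j$, draw an independent standard Gaussian vector $U_j\in\mathbb R^{L_j}$ conditioned on

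$$\big|\|U_j\|^2-L_j\big|\le2\sqrt{L_j}.$$

This event has probability at least $1/2$ by Chebyshev's inequality. A schedule is a grid sequence $q$, and its codeword is $\sqrt{q_j}\,U_j$ in block $j$. We may take $\Gamma=2^J$, and every such codeword is regular.

**Encoding under the EH Constraints.** Fix a policy $p$, and let $g_j$ be its average over block $j$. Run (5), sending $\sqrt{\hat t_j}\,U_j$ in block $j$, so that $e_j=\hat t_j\|U_j\|^2/L_j$. By (4), the conditions of Lemma 3 hold.

The number $t_j$ is known before block $j$ begins. The block spends $L_je_j\le z_j$, and $z_j$ is energy that the policy has already spent but the code has not. The encoder is therefore causal and feasible.

**Calculating the Probability of Decoding Error.** Concavity gives $G\ge\sum_jL_j\mathrm C(e_j)$ and $\sum_jL_j\mathrm C(g_j)\ge\sum_k\mathrm C(p_k)$. By (7), for every realization,

$$G-\log\frac{\Gamma}{\mu(\hat t)}\ \ge\ \sum_k\mathrm C(p_k)-\Lambda-J.\tag{9}$$

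Choose a policy whose throughput is at least $T_{n,\varepsilon-\delta}-1$ with probability at least $1-\varepsilon+\delta$. The lower bound follows from (8), (9) and Lemma 2.

**Converse.** Take an $(n,M,\varepsilon)$-code. Let $g_j$ be the average of $X_k^2$ over block $j$, and run (5) with $e_j=t_j$. For each fixed message, using power $t_j$ throughout block $j$ is a policy.

Define the sub-probability density

$$Q(y)=\sum_q\mu(q)\prod_k\mathcal N(y_k;0,1+q_{j(k)}),$$

where $j(k)$ is the block containing $k$. Put $\imath^*=\log\big[\prod_k\mathcal N(Y_k;X_k,1)/Q(Y^n)\big]$. The decoding sets are disjoint, so $\Pr\{\hat W=W,\ \imath^*\le\log M-\tau\}\le\mathrm e^{-\tau}$. Hence

$$\Pr\{\imath^*\le\log M-\tau\}\le\varepsilon+\delta/3.\tag{10}$$

Keeping only the term $q=\hat g$ in $Q$ gives $\imath^*\le\imath_{\hat g}(X^n;Y^n)+\log(1/\mu(\hat g))$. Put $y_j=2(\mathrm C(g_j)-\mathrm C(\hat g_j))\in[0,2h]$. The pair $(X^n,\hat g)$ is regular because $\mathrm e^{2h}\le3$. Moreover,

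$$G(X^n,\hat g)=\sum_jL_j\Big[\mathrm C(g_j)+\tfrac12(\mathrm e^{y_j}-1-y_j)\Big]\le\sum_jL_j\mathrm C(g_j)+J.$$

By (7) and Lemma 1, outside an event of probability at most $\delta/3$,

$$\imath^*\le\sum_jL_j\mathrm C(t_j)+\Lambda+J+2\sqrt n(1+\tau).$$

Together with (8) and (10), this shows that

$$\sum_jL_j\mathrm C(t_j)\ge\log M-K\sqrt n\log\frac{\mathrm e+P}\delta$$

with probability at least $1-\varepsilon-\delta$. The same is true conditionally on some message, and the policy of that message proves the upper bound. ∎

## IV. The Finite-Battery EH Channel

### A. Channel Model and Main Results

The battery now has size $B$ and starts empty. A nonnegative sequence is feasible if $p_k\le b_k$ for all $k$, where

$$b_k=\min\{b_{k-1}-p_{k-1}+E_k,\,B\},\qquad b_0=p_0=0.$$

Unrolling the recursion shows that this is equivalent to (2) together with

$$\sum_{\ell=j}^kp_\ell\le B+\sum_{\ell=j+1}^kE_\ell\qquad(j\le k).\tag{11}$$

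Codes and policies are defined as before. The arrivals are stationary and ergodic.

Let $C$ be the capacity, and let $T=\lim_n\frac1n\sup_p\mathbb E\sum_{k\le n}\mathrm C(p_k)$. The limit exists by superadditivity. A subscript "Rx" means that the decoder also sees $E^n$. A superscript "off" means that encoders and policies know $E^n$ in advance.

Averaging $X_k^2$ over the message gives a policy. Fano's inequality, conditioned on $E^n$, therefore gives the known bounds [11]

$$C\le C_{\rm Rx}\le T,\qquad C^{\rm off}\le C^{\rm off}_{\rm Rx}\le T^{\rm off}.$$

**Theorem 2.**

*(a) If $E_k\le A\le B$, then $T-C\le K\sqrt{A/B}$.*

*(b) If $\mathbb E[E_1]\le P\le B$, then $T-C\le K\sqrt{P/B}\,\log\big(\frac{\mathrm eB}P\log(\mathrm e+B)\big)$.*

*(c) For every $A>0$ there is $c=c(A)>0$ such that, for every sufficiently large $B$, some stationary ergodic process with $E_k\le A$ has $T-C\ge cB^{-1/2}$.*

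**Theorem 3.** *Fix $A>0$, and consider any one of the gaps $T-C_{\rm Rx}$, $T^{\rm off}-C^{\rm off}$ and $T^{\rm off}-C^{\rm off}_{\rm Rx}$. For all sufficiently large $B$, its supremum over stationary ergodic processes with $E_k\le A$ lies between $cB^{-2/3}$ and $KB^{-2/3}\log B$. The constants depend only on $A$.*

**Remark 3.** Together, the theorems show that the largest possible value of showing the arrivals to the destination, $\sup(C_{\rm Rx}-C)$, is $\Theta(B^{-1/2})$. If only the mean is fixed, parts (b) and (c) determine the worst-case gap $T-C$ within a factor $O(\log B)$.

### B. Prerequisites

**Lemma 4.** *Let $p$ be feasible, $0\le\eta\le1$ and $0\le p'_k\le(1-\eta)p_k$. Suppose there are reserve levels $R_k\in[0,\eta B]$ with $R_0=0$ and $R_k\le R_{k-1}+p_k'-x_k^2$. Then $(x_k^2)$ is feasible.*

*Proof.* We have $\sum_{\ell=j}^kx_\ell^2\le R_{j-1}+(1-\eta)\sum_{\ell=j}^kp_\ell$. This gives (2) when $j=1$, and it gives (11) for every $j$. ∎

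For $\eta\le1/2$, scaling a policy by $1-\eta$ loses at most $\eta$ nats per slot.

**Lemma 5.** *For each $\delta>0$ there are policies with $\Pr\{\sum_{k\le n}\mathrm C(p_k)\ge n(T-\delta)\}\to1$. If $E_k\le A$, they can be chosen with $p_k\le A$. The same holds for offline policies and $T^{\rm off}$.*

The proof is in Appendix C. Below we start from these policies, apply Lemma 2 with $\tau=\log n$, and let $n\to\infty$ and then $\delta\to0$.

### C. Proof of Theorem 2(a) and (b)

**Bounded Arrivals.** Let $L=\lceil64\sqrt{B/A}\,\rceil$. We show that

$$T-C\le\tfrac12\log(1+5LA/B)+K/L,\tag{12}$$

which implies (a). If $B\le5L$, this follows from $T\le\mathrm C(A)$.

Otherwise put $\gamma=(B-5L)/(B+5LA)$. Apply the scheme of Section III-B to $p'=\gamma p$, with all blocks of length $L$. By (6), $z_j\le4L(\gamma A+\frac12)$. The energy supplied by $p'$ and not yet spent thus stays between $0$ and $5L(1+\gamma A)=(1-\gamma)B$. Lemma 4 gives feasibility.

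Here $\Lambda\le Kn/L+2L\,\mathrm C(2A+1)$. The scaling loses at most $\mathrm C(A)-\mathrm C(\gamma A)=\frac12\log(1+5LA/B)$ per slot. Now (9) gives (12).

This argument uses only that the policy is bounded by $A$. Every policy is bounded by $B$, so $T-C\le K$ for every process.

**Unbounded Arrivals.** Put

$$L=\lceil\sqrt{B/P}\,\rceil+1,\qquad\beta=LP,\qquad\eta=\beta(3+2\log L)/B.$$

If $\eta>1/2$, then (b) follows from $T-C\le K$. Otherwise let $p'_k=(1-\eta)\min\{p_k,\beta\}$. With probability tending to one, $\sum_kp_k\le2nP$. On this event the clipping loses at most $\mathrm C'(\beta)\sum_kp_k\le n/L$ nats.

*Packets.* Cut time into consecutive intervals. Close an interval as soon as its length reaches $L$ or the sum of $p'$ over it reaches $\beta$. On the event above, the number $I$ of closed intervals is at most $3n/L$, and each has energy below $2\beta$.

A closed interval of length $d$ creates a packet $\sqrt q\,U$ of $d$ symbols. Here $q$ is the average of $p'$ over the interval, rounded down so that $L\,\mathrm C(q)$ is an integer. The vector $U$ is drawn independently for each message, packet index and length. It is standard Gaussian, conditioned on

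$$\|U\|^2\ge d-1,\qquad\sum_{\ell=d-i+1}^dU_\ell^2\le i\quad(1\le i\le d).$$

The shell $d-1\le\|U\|^2\le d$ has probability at least $c/\sqrt d$. By the cycle lemma, every vector in the shell has a cyclic shift that meets the remaining conditions. So the conditioning event has probability at least $cd^{-3/2}$.

A packet becomes available in the slot after its interval closes. In each slot, send the next symbol of the available unfinished packet with the largest $q$, breaking ties by age.

*Feasibility.* Let $H_k(y)$ count the unsent symbols, at the end of slot $k$, in closed packets with $q>y$. We claim that

$$H_k(y)\le\min\{L,2\beta/y\}.\tag{13}$$

Suppose $H_k(y)>0$, and let $j$ be the first index of the current run of positive values. Then $H_j(y)$ is the length of one such packet, so it obeys (13). One counted symbol is sent in each slot of $(j,k]$. The packets closed during $(j,k]$ come from disjoint subintervals of $(j,k]$, so they add at most $k-j$ symbols. This proves the claim.

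A packet with $i$ unsent symbols holds energy at most $qi$. Let $R_k$ be the energy of all unsent symbols, plus the sum of $p'$ over the open interval. Then $R_k\le R_{k-1}+p'_k-X_k^2$, and

$$R_k\le\beta+\int_0^\beta H_k(y)\,dy\le\beta(3+2\log L)=\eta B.$$

Lemma 4 applies. By (13), $L$ extra slots suffice to finish all nonzero packets.

*Rate.* A schedule is the list of pairs $(d,q)$, which determines the slots used by each packet. There are at most $\Omega=L(1+L\,\mathrm C(\beta))$ possible pairs. Take $\mu=\frac12(2\Omega)^{-I}$ and $\Gamma=(KL^{3/2})^I$.

The codewords are regular. Each packet contributes at least $d\,\mathrm C(q)-\frac12\ge\sum\mathrm C(p'_k)-\frac32$ to $G$, where the sum is over its interval. The last, unclosed interval loses at most $L\,\mathrm C(\beta)$ nats. Lemma 2 gives

$$T-C\le\eta+\frac KL\log(\mathrm eL\Omega).$$

Since $L\le3\sqrt{B/P}$ and $\beta\le3B$, this proves (b). ∎

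### D. Proof of the Upper Bounds in Theorem 3

In the rest of Section IV, constants may depend on $A$, and $B$ is large. Put $\ell=\lceil B^{2/3}\rceil$. Both schemes use $p'=(1-\eta)p$ with $\eta=2\beta/B$, and keep a reserve in $[0,2\beta]$.

**Noncausal Source.** Given $E^n$, let $p$ maximize the throughput among feasible sequences bounded by $A$. Lemma 5 bounds its throughput from below.

If $p_k<p_{k+1}$, moving a little energy to slot $k$ must be infeasible. A constraint ending at $k$ is then tight, so $b_k=p_k\le A$. If $p_k>p_{k+1}$, a constraint (11) starting at $k+1$ is tight, which forces $b_{k+1}=B$. Since $|b_{k+1}-b_k|\le A$, a rise and a fall of $p$ are at least $B/A-2$ slots apart. The total variation of $p$ is therefore at most $K(1+n/B)$.

Cut time greedily into intervals of length at most $\ell$ on which $p$ varies by at most $B^{-1/3}$. For large $n$ there are at most $Kn/\ell$ intervals. On an interval of length $d$, send $\sqrt q\,U$. Here $q$ is the average of $p'$, rounded down so that $\ell\,\mathrm C(q)$ is an integer. The vector $U$ is standard Gaussian, conditioned on

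$$d-1\le\|U\|^2\le d,\qquad\max_k\Big|\sum_{i\le k}U_i^2-\frac kd\|U\|^2\Big|\le12\sqrt d.$$

This event has probability at least $c/\sqrt d$. For $d\le144$, the second condition follows from the first. For larger $d$, Kolmogorov's inequality gives $\max_k|\sum_{i\le k}U_i^2/\|U\|^2-k/d|\le12/\sqrt d$ with probability at least $7/9$. That event is independent of $\|U\|$.

Scale $p'$ down on each interval so that its sum equals $q\|U\|^2$. The difference between supply and consumption then vanishes at the end of the interval. Inside the interval, its magnitude is at most

$$\beta=\ell B^{-1/3}+12A\sqrt\ell.$$

Keep the first few intervals silent, until a reserve $\beta$ has been collected. This costs a number of nats that is bounded in $n$, and Lemma 4 then gives feasibility.

As in the packet scheme, each interval costs $O(\log B)$ nats in Lemma 2. Thus

$$T^{\rm off}-C^{\rm off}\le\eta+K\ell^{-1}\log B\le KB^{-2/3}\log B.$$

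This also bounds $T^{\rm off}-C^{\rm off}_{\rm Rx}$.

**Informed Destination.** Put $\beta=3\sqrt\ell\log B\le\ell/2$, and use frames of $\lceil B\rceil$ slots. In each frame, set $x_k=q_k=0$ until $p'$ has supplied energy $\beta$. Then start from $z=0$ and compute

$$q_k=p_k'\big(1+[z_{k-1}/\ell]\big),\qquad x_k=\sqrt{q_k}\,U_k,\qquad z_k=(1-p'_k/\ell)z_{k-1}-q_k(U_k^2-1).$$

Here $[\cdot]$ clips to $[-\frac12,\frac12]$, and the $U_k$ are i.i.d. standard normal variables drawn independently for each message.

Send $x_k$ as long as $|z_k|\le\beta$. After a violation, stay silent for the rest of the frame. Before a violation we have $z_k=z_{k-1}+p'_k-x_k^2$. So Lemma 4 applies with $R_k=\beta+z_k$, the reserve being discarded at a violation or at the end of the frame.

Condition on $E^n$. We have $z_k=-\sum_iw_{ik}q_i(U_i^2-1)$, where $w_{ik}=\prod_{i<j\le k}(1-p_j'/\ell)$ and $\sum_iw_{ik}p_i'\le\ell$. Hence $\mathbb Ez_k=0$. Successive use of (3), with $q_i\le\frac32p'_i$, gives $\mathbb E\,\mathrm e^{\pm z_k/\sqrt\ell}\le K$. Consequently $\mathbb Ez_k^2\le K\ell$, and a frame has a violation with probability at most $KB^{-2}$. Since $|[y]-y|\le y^2$, Taylor's theorem gives

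$$\mathbb E\,\mathrm C(q_k)\ge\mathrm C(p_k')-K/\ell$$

in every slot after the saving period.

The decoder knows $E^n$, so it can compute $x$ and $q$ for every message. It compares $\imath_q(x;Y^n)$ with $\log M+\log n$. For a wrong message, integrating out $U_n,U_{n-1},\dots$ in turn shows that $\mathrm e^{\imath_q}$ has mean $1$.

For the true message, the $k$th term of $\imath_q$ has a bounded second moment. Its mean would be $\mathbb E\,\mathrm C(q_k)$ if $x_k$ were always sent. By the Cauchy–Schwarz inequality, violations change this mean by at most $K/B$. The saving period loses at most $\beta+A$ nats per frame. Frames are independent given $E^n$, so Chebyshev's inequality gives

$$T-C_{\rm Rx}\le K(\beta/B+1/\ell)\le KB^{-2/3}\log B.\qquad∎$$

### E. Proof of Theorem 2(c) and the Lower Bound in Theorem 3

Let $a=A/3$. Fix $\alpha>0$ so small that every $\lambda$ with $|\lambda-\mathrm C'(a)|\le3\alpha$ equals $\mathrm C'(p)$ for some $p\in[a/2,3a/2]$.

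For any $\lambda=\mathrm C'(p)$, let $Q_\lambda$ be the i.i.d. $\mathcal N(0,1+p)$ law. For a block $\mathbf Y=\mathbf X+\mathbf Z$ of $L\ge1$ slots, direct calculation gives

$$I(\mathbf X;\mathbf Y)=L\,\mathrm C(p)+\lambda\big(\mathbb E\|\mathbf X\|^2-Lp\big)-D(P_{\mathbf Y}\|Q_\lambda).\tag{14}$$

**Lemma 6.** *There is $c>0$ such that the following hold for all large $L$ and all $\lambda,\lambda_\pm$ within $3\alpha$ of $\mathrm C'(a)$.*

*(i) For every input $\mathbf X$, with $\lambda=\mathrm C'(p)$,*

$$D(P_{\mathbf Y}\|Q_\lambda)+\frac\alpha{2\sqrt L}\,\mathbb E\big|\|\mathbf X\|^2-Lp\big|\ge c.$$

*(ii) Let $\lambda_+-\lambda_-=2\alpha/\sqrt L$. Let $\xi$ be a fair sign, let $V$ be finite-valued and independent of $\xi$, and let $\mathbf X$ be a function of $(V,\xi)$. Then*

$$D(P_{\mathbf Y|\xi}\|Q_{\lambda_\xi}\mid P_\xi)+I(V;\xi\mid\mathbf Y)\ge c.$$

The proof is in Appendix D. Part (ii) says that a source cannot follow an unknown change in the best power without losing a constant number of nats.

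**Construction of the Arrivals.** Let $N=\lfloor B/a\rfloor-3$. The process consists of i.i.d. frames of fixed length, shifted by a uniform random offset, so it is stationary and ergodic. Each frame has three phases, for which we also specify reference powers $p_k^*$.

- *Charging:* $N$ slots with $E_k=3a$ and $p_k^*=2a$.
- *Night:* $N$ slots with $E_k=0$ and $p^*_k=a$.
- *Day:* blocks of length $L$ on which $E_k=p_k^*$ and $\mathrm C'(p_k^*)=\mathrm C'(a)+\alpha\omega/\sqrt L$. The integer $\omega$ starts at $0$ and is updated at the start of each block.

We use two versions of the day.

*Random day.* Let $L=\lfloor\sqrt N\rfloor$, and take $m=\lfloor L/4\rfloor$ pairs of blocks. If $|\omega|\le\sqrt L$ before a pair, each of its two blocks adds an independent fair sign to $\omega$. Otherwise $\omega$ is frozen.

*Deterministic day.* Let $L=\lfloor N^{2/3}\rfloor$, and take $m=\lfloor\sqrt L\rfloor$ blocks, each of which lowers $\omega$ by $1$.

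In both versions $|\omega|\le3\sqrt L$, and a frame has at most $3N$ slots. The reference powers are feasible from the start of any frame, and $p_k^*$ is a function of $E_k$. A policy can wait for the first visible start of a frame, so

$$T^{\rm off}\ge T\ge\mathbb E\,\mathrm C(p_1^*).\tag{15}$$

**Energy Accounting.** Put $\lambda_k=\mathrm C'(p_k^*)$. For a given code, let $\rho_k=b_k-X_k^2$ be the energy carried over, and let $o_k\ge0$ be the overflow in slot $k$. The reference carry-over $\rho^*_k$ rises to $Na$ during charging, falls to $0$ during the night, and is $0$ all day.

With $\Delta_k=\rho_k-\rho^*_k$, we have $X_k^2-p_k^*=\Delta_{k-1}-\Delta_k-o_k$. Summation by parts gives

$$\sum_{k\le n}\lambda_k(X_k^2-p_k^*)\le B+\sum_{k<n}(\lambda_{k+1}-\lambda_k)\Delta_k-\sum_{k\le n}\lambda_ko_k.\tag{16}$$

At the end of charging, $\Delta_k\le B-Na\le4a$, so the corresponding term is at most $2a$. At the end of the day, $\lambda$ falls and $\Delta_k\ge0$, so the term is nonpositive. All other changes of $\lambda$ occur at the starts of day blocks.

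Call a frame *interior* if it lies within slots $2,\dots,n-1$. At most two frames that meet the horizon are not interior.

**The Random Day.** Given the offset, the message and the past, each update of $\omega$ has mean zero. The encoder is causal, so these updates contribute zero to the mean of (16). The mean of (16) is therefore at most $B$ plus $2a$ per frame.

Let $\mathcal G$ consist of the offset, the arrivals in non-interior frames, and the value of $\omega$ after every pair. Call a pair *hidden* if it lies in an interior frame, is not frozen, and has opposite signs. Given $\mathcal G$, the first signs of the hidden pairs are independent and fair, and they determine all remaining arrivals. By Kolmogorov's inequality, a frame ever freezes with probability at most $2m/L\le1/2$. An interior frame thus has at least $m/4$ hidden pairs on average.

Condition on $\mathcal G$. Split time into units, namely the first blocks of hidden pairs and single slots elsewhere. Let $\xi_i$ be the sign of unit $i$, taken to be constant for a single slot. Put $V_i=(W,\xi^{i-1})$. Then $V_i$ is independent of $\xi_i$, and $\mathbf X_i$ is a function of $(V_i,\xi_i)$. Since $\mathbf Y^{i-1}-V_i-\mathbf Y_i$ is a Markov chain,

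$$I(W;Y^n)\le\sum_iI(V_i;\mathbf Y_i)=\sum_i\big[I(\mathbf X_i;\mathbf Y_i\mid\xi_i)-I(V_i;\xi_i\mid\mathbf Y_i)\big].$$

Apply (14) to each unit, and Lemma 6(ii) to each hidden block. After averaging over $\mathcal G$,

$$I(W;Y^n\mid\mathcal G)\le n\,\mathbb E\,\mathrm C(p_1^*)+\mathbb E\sum_k\lambda_k(X_k^2-p_k^*)-c\,\mathbb E[\text{number of hidden pairs}].$$

The message is independent of $\mathcal G$. Fano's inequality, (15) and (16) now give, for large $B$,

$$T-C\ge\frac{cm/4-2a}{3N}.$$

Since $m\asymp\sqrt B$ and $N\asymp B$, Theorem 2(c) follows.

**The Deterministic Day.** Given the offset, the arrivals are deterministic, so the following argument covers all information patterns. For a day block with reference power $p$,

$$\big|\|\mathbf X\|^2-Lp\big|\le\rho_{\rm before}+\rho_{\rm after}+\sum_{k\text{ in the block}}o_k.$$

At each boundary of a day block, $\lambda$ falls by at least $\alpha/\sqrt L$ and $\Delta=\rho$. Each boundary belongs to at most two blocks, and $\lambda_k\ge\alpha/\sqrt L$. So (16) is at most $B$, plus $2a$ per frame, minus

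$$\frac\alpha{2\sqrt L}\sum_{\text{interior day blocks}}\big|\|\mathbf X\|^2-Lp\big|.$$

Bound the mutual information by the sum of (14) over day blocks and the remaining single slots. By Lemma 6(i), each interior frame loses at least $cm-2a$ nats. Fano's inequality and (15) show that every gap in Theorem 3 is at least $(cm-2a)/(3N)$. Here $m\asymp B^{1/3}$, which proves the lower bound. ∎

## V. Conclusion and Future Work

For general arrivals, online power control determines the limits of the Gaussian EH channel up to a square-root error, both in the blocklength and in the battery size. Neither order can be improved. In the finite-battery problem, the exponent $1/2$ arises from the combination of a causal source and an uninformed destination. Removing either restriction changes it to $2/3$.

We have not identified the coefficients of the square-root terms, and our constants are not optimized. We also do not know whether the logarithms in Theorem 2(b) and Theorem 3 are needed. Discrete channels and multiple EH sources are natural next cases.

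## Appendix A: Proof of Lemma 3

Put

$$t_j'=2t_j-e_j\ge0,\qquad u_j=\frac{e_j-t_j}{1+t_j},\qquad m_j=\frac{t_j'+g_j}2,\qquad v_j=\mathrm C(g_j)-\mathrm C(t_j').$$

Then $|u_j|\le4/\sqrt{L_j}\le\frac12$ and $z_{j+1}=2L_jm_j$. Since $t_j'\le\frac32t_j+\frac12$, (6) follows.

**The Gain from Smoothing.** The following identities are exact:

$$2\mathrm C(m_j)-\mathrm C(t_j')-\mathrm C(g_j)=\log\cosh v_j,$$

$$2\mathrm C(t_j)-\mathrm C(t'_j)-\mathrm C(e_j)=-\tfrac12\log(1-u_j^2).$$

The last expression is at most $u_j^2\le16/L_j$. Subtract the identities, multiply by $L_j$, use $m_j\le t_{j+1}$, and sum over $j$. The terms $2L_j\mathrm C(t_j)$ telescope, and $t_1=0$, so

$$\sum_jL_j[\mathrm C(e_j)-\mathrm C(g_j)]\ge\sum_jL_j\log\cosh v_j-16J-2L_{J+1}\mathrm C(t_{J+1})-2\sum_j(L_j-L_{j+1})\mathrm C(t_{j+1}).\tag{17}$$

**The Cost of Description.** We have $|\mathrm C(t'_j)-\mathrm C(t_j)|\le|u_j|$ and $0\le\mathrm C(t_{j+1})-\mathrm C(m_j)\le1/\sqrt{L_j}$. Also, $m_j$ lies between $t_j'$ and $g_j$. Hence $\mathrm C(t_j)$, $\mathrm C(g_j)$ and $\mathrm C(t_{j+1})$ are pairwise within

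$$d_j=|v_j|+5/\sqrt{L_j}.$$

Put $d_0=0$. For both $\hat t$ and $\hat g$, the grid indices satisfy $|i_j-i_{j-1}|\le1+(d_j+d_{j-1})/h$. Each of the two logarithms in (7) is therefore at most

$$J\log12+4\sum_j\log(1+d_j/h)\le KJ+2\sum_j\log\frac{L_1}{L_j}+\sum_j\sqrt{L_j}\,|v_j|.$$

In the last step we used $1+d_j/h\le\sqrt{L_1/L_j}\,(11+2\sqrt{L_j}|v_j|)$ and $4\log(11+2y)\le10+y$.

Finally, $y^{-2}\log\cosh y$ decreases in $|y|$. Thus $L\log\cosh v\ge\log\cosh(\sqrt Lv)\ge\sqrt L|v|-\log2$. Combining this with (17) proves (7). ∎

## Appendix B: Proof of Corollary 1

By Theorem 1 and $\sqrt n=o(a_n)$, it suffices to estimate the outage throughput. Concavity gives $\sum_k\mathrm C(p_k)\le n\mathrm C(P)+\mathrm C'(P)S_n$, which proves the upper bound.

For the lower bound, fix $\gamma>0$. The assumed convergence provides $\kappa<\infty$ and $\theta\in(0,1/4)$ with the following property. Put $n'=n-\lceil\theta n\rceil$. For large $n$, with probability at least $1-\gamma$,

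$$\max_k|S_k|\le\kappa a_n,\qquad\max_{k\le\theta n}|S_k|\le\gamma a_n,\qquad\max_{k\ge n'}|S_k-S_{n'}|\le\gamma a_n.$$

Stay silent for $\lceil\gamma a_n/P\rceil$ slots. Then use power $P-\kappa a_n/(\theta n)$ until slot $n'$. Let $\beta$ be the energy left at that time, and use power $P+(\beta-\gamma a_n)/(n-n')$ thereafter. Stop if a prescribed power is ever negative or infeasible.

On the event above, for large $n$, we have $\beta\ge\gamma a_n$ and the policy never stops. It spends at least $nP+S_n-2\gamma a_n$ in total. Each power after the silent period is $P+O(a_n/n)$. By Taylor's theorem, the throughput is at least

$$n\mathrm C(P)+\mathrm C'(P)S_n-2\gamma a_n-O(a_n^2/n).$$

Let $n\to\infty$, and then $\gamma\to0$. ∎

## Appendix C: Proof of Lemma 5

**Concentration.** Choose a policy on $n_0$ slots whose throughput $f$ has mean at least $n_0(T-\delta/2)$. Let $\sigma$ be the shift, and let $g$ be the $L^1$ limit of $N^{-1}\sum_{j<N}f\circ\sigma^{jn_0}$. Then $g\circ\sigma^{n_0}=g$. By ergodicity, $\sum_{i<n_0}g\circ\sigma^i=n_0\,\mathbb Ef$.

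Use $n_0$ segments, each consisting of $N$ runs of the policy followed by one idle slot. The throughput of segment $i$, for $0\le i<n_0$, divided by $N$, converges in $L^1$ to $g\circ\sigma^i$. The throughput per slot thus converges in probability to $\mathbb Ef/n_0$. Other blocklengths are handled by idling.

**Capping.** Suppose $E_k\le A$. Define

$$y_0=0,\qquad y_k=(y_{k-1}+p_k-A)^+,\qquad\tilde p_k=p_k+y_{k-1}-y_k\in[0,A].$$

Constraint (2) holds for $\tilde p$ because $y_k\ge0$. Given $j\le k$, let $i\le j$ be the largest index with $y_{i-1}=0$. Then $\tilde p=A$ on $[i,j)$, so

$$\sum_{\ell=j}^k\tilde p_\ell\le\sum_{\ell=i}^kp_\ell-(j-i)A\le B+\sum_{\ell=j+1}^kE_\ell.$$

This is (11). Applying (11) for $p$ to a run on which $y$ is positive also gives $y_k\le B$.

If $y_k>0$, then $\tilde p_k=A$. If $y_k=0$, then $p_k\le\tilde p_k\le A$. In both cases, concavity gives $\mathrm C(\tilde p_k)\ge\mathrm C(p_k)+\mathrm C'(A)(y_{k-1}-y_k)$. The total loss is at most $B/2$. The same proof applies to offline policies. ∎

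## Appendix D: Proof of Lemma 6

In each part, suppose that the left side tends to zero along a sequence with $L\to\infty$.

**Part (i).** Pass to a subsequence on which $p\to p_0>0$. By Pinsker's inequality and the central limit theorem,

$$\frac{\|\mathbf Y\|^2-L(1+p)}{\sqrt L}=\frac{\|\mathbf X\|^2-Lp}{\sqrt L}+\frac{2\langle\mathbf X,\mathbf Z\rangle+\|\mathbf Z\|^2-L}{\sqrt L}$$

converges in law to a centered Gaussian variable of variance $2(1+p_0)^2$. The first term on the right tends to zero in probability. The second moment of the other term tends to $4p_0+2$. Fatou's lemma gives $2(1+p_0)^2\le4p_0+2$, which is false.

**Part (ii).** Let $P_\pm$ be the laws of $(V,\mathbf Y)$ given $\xi=\pm$. Define $R_\pm(v,\mathbf y)=Q_{\lambda_\pm}(\mathbf y)P_{V|\mathbf Y}(v|\mathbf y)$. The left side of (ii) equals

$$\tfrac12D(P_+\|R_+)+\tfrac12D(P_-\|R_-).$$

By Pinsker's inequality, $dP_\pm/dR_\pm\to1$ in $L^1(R_\pm)$. Moreover,

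$$\int\Big(\frac{dR_+}{dR_-}\Big)^2dR_-=\Big(1-\frac{4\alpha^2}{L\lambda_+^2}\Big)^{-L/2}$$

is bounded. Events of vanishing $R_-$-probability therefore have vanishing $R_+$-probability, and hence vanishing $P_+$-probability. It follows that

$$\Upsilon=\log\frac{dP_+}{dP_-}-\log\frac{dR_+}{dR_-}\longrightarrow0\quad\text{in }P_+\text{-probability}.$$

Given $V$, the first logarithm is affine in $\mathbf Y$. The second is a constant minus $2\alpha\|\mathbf Y\|^2/\sqrt L$. Under $P_+$ and given $V$, the variable $\Upsilon$ is thus $2\alpha\|\mathbf Z\|^2/\sqrt L$ plus an affine function of $\mathbf Z$.

Rotate coordinates so that this affine function involves only $Z_1$. Given $(V,Z_1)$, the variable $\Upsilon$ is then a translate of $2\alpha\chi^2_{L-1}/\sqrt L$. Its density is bounded uniformly in $L\ge3$, so $\Upsilon$ cannot tend to zero in probability. ∎
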